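\documentclass[english]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exmp}[lem]{Example}
\newtheorem{constr}[lem]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oo}{\mathrm{O}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Coxeter Presentation and Presentation by Conjugation are Undecidable for Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For extended affine root systems there are finite criteria for the Weyl group to have a Coxeter presentation or the presentation by conjugation. We show that no such criteria exist once the form may be indefinite. Both properties are undecidable for finitely generated minimal root systems, with roots of norm $\pm2$, in one fixed lattice. If all roots have norm $2$, it remains undecidable whether the Weyl group is finitely presented, and whether the presentation by conjugation holds up to a finite kernel. The source of these results is a universality theorem: up to finite index, every finitely generated group of integer matrices is a retract of such a Weyl group.
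\end{abstract}

\section{Introduction}

Let $L$ be a lattice, that is, a free abelian group of finite rank with an integral symmetric bilinear form. A vector $\alpha\in L$ with $(\alpha,\alpha)=\pm2$ is called a \emph{root}. It defines the reflection
\[
r_\alpha(v)=v-2\frac{(v,\alpha)}{(\alpha,\alpha)}\,\alpha
\]
of $L$. A finite set $\Pi$ of roots generates a \emph{Weyl group} and a \emph{root system},
\[
\calW=\calW(\Pi)=\langle r_\alpha:\alpha\in\Pi\rangle,\qquad R=R(\Pi)=\calW\,\Pi .
\]
Then $R$ is a root set for $\calW$ in the sense of {\sc Hofmann} \cite{Hof07}. If it is irreducible, it is a generalized root system in the sense of {\sc Saito} \cite{Sai}. We call $R$ \emph{positive} if all its roots have norm $2$. The following root systems are positive:
\begin{enumerate}
\item[a)] the simply laced finite root systems;
\item[b)] the real roots of a Kac--Moody algebra with symmetric Cartan matrix;
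\item[c)] the anisotropic roots of a simply laced extended affine root system (EARS);
\item[d)] the vanishing cycles of an even-dimensional isolated hypersurface singularity, with the appropriate sign of the form \cite{Ebe};
\item[e)] the real roots of a symmetric generalized intersection matrix in the sense of {\sc Slodowy} \cite{Slo}.
\end{enumerate}

The group $\calW$ has a \emph{Coxeter presentation} if some set of reflections $r_\alpha$, $\alpha\in R$, is a Coxeter generating set. Put
\[
\hat\calW=\big\langle(\hat r_\alpha)_{\alpha\in R}\ \big|\ \hat r_\alpha=\hat r_{-\alpha},\ \ \hat r_\alpha^2=1,\ \ \hat r_\alpha\hat r_\beta\hat r_\alpha^{-1}=\hat r_{r_\alpha(\beta)}\big\rangle,
\]
and let $K(R)$ be the kernel of the natural map $\hat\calW\to\calW$. The group $\calW$ has the \emph{presentation by conjugation} if $K(R)=1$. For this it is necessary that $R$ be \emph{minimal}, which means that the reflections $r_\alpha$ cease to generate $\calW$ when any one conjugacy class of them is omitted \cite[Section~3]{Hof07}.

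Both presentations exist in cases a) and b). For an EARS, Hofmann proved that a Coxeter presentation exists exactly in nullity at most one, and that minimality is also sufficient for the presentation by conjugation \cite{Hof07}. See \cite{Kry,AS08} for earlier and parallel work, and \cite{Hof,AS} for further information on $K(R)$. In case d), the group $\calW$ is arithmetic unless the singularity is hyperbolic \cite{Ebe}. It is natural to look for criteria that cover all root systems. We prove that there are none, and that Weyl groups are about as complicated as arbitrary groups of integer matrices.
\begin{enumerate}
\item[(A)] There is a lattice $L$ such that no algorithm decides, for a finite set $\Pi$ of roots in $L$, whether $\calW(\Pi)$ has a Coxeter presentation. The same holds for the presentation by conjugation. This remains so if $R(\Pi)$ is known to be irreducible and minimal (Theorem~\ref{thm:main}).
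\item[(B)] For positive root systems in this lattice, no algorithm decides whether $\calW$ is finitely presented, or whether $K(R)$ is finite (Theorem~\ref{thm:mainpos}).
\item[(C)] Every finitely generated subgroup of $\GL_d(\Z)$ is, after passing to subgroups of finite index on both sides, a retract of the Weyl group of a positive root system (Theorem~\ref{thm:retract}).
\item[(D)] There is a positive root system which is not a recursive subset of its lattice, and whose group $\hat\calW$ has unsolvable word problem (Theorem~\ref{thm:word}).
\end{enumerate}
The proof of (A) uses roots of both signs. We do not know whether (A) holds for positive root systems; (B) is what we can prove for them.

The closest earlier results on decision problems concern matrix groups with unrestricted generators. They include {\sc Mihailova}'s theorem on membership \cite{Mih}, and recent theorems on stabilizers, torsion and freeness \cite{Car,DR,Free}. Proposition~\ref{prop:GammaP} below is a statement of the same kind as the undecidability of freeness in \cite{Free}, where right-angled groups also appear. We prove it because we need a fixed dimension and explicit central extensions. The new step is the passage from matrix groups to groups generated by finitely many reflections (Theorem~\ref{thm:star}). It is easy to write given generators as products of reflections, but in general this destroys all control over the resulting group. We do it in such a way that the given group becomes a vertex group in a splitting of $\calW$ over groups of order two. The tool is the ping-pong argument for proximal maps \cite{Tit}, combined with a deformation in the spirit of bending \cite{JM}.

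We write $\Hy$ for the even unimodular hyperbolic plane and $I_{p,q}$ for the odd unimodular lattice of signature $(p,q)$. For amalgams and their trees we refer to \cite{Ser}.

\section{Gluing Groups of Isometries}

In this section we amalgamate two subgroups of $\Oo(L)$ over a finite subgroup without leaving $\Oo(L)$. The hypothesis is inherited by the amalgam, so the process can be repeated.

Let $L$ be nondegenerate. We fix a basis of $L$ and write $\|\cdot\|$ for the operator norm given by the Euclidean norm on coordinates.

\begin{defn}
Let $G\le\Oo(L)$. A \emph{port} of $G$ is a pair $(C,e)$, where $C$ is a finite subgroup of $G$ and $e\in L$ is a nonzero isotropic vector with $Ce\subseteq\{\pm e\}$.

Given a finite family of ports $(C_i,e_i)$, we call $g\in G$ \emph{$(i,j)$-admissible} unless $i=j$ and $g\in C_i$. The family is \emph{dominant} with constant $c>0$ if
\[
|(e_i,ge_j)|\ge c\,\|g\|\qquad\text{for all $i,j$ and all $(i,j)$-admissible $g$.}
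\]
\end{defn}

If $G$ is finite, this only says that these products are nonzero.

\begin{lem}\label{lem:glue}
Let $(C_i,e_i)_{0\le i\le k}$ be a dominant family for $G$. Write $(C,e)=(C_0,e_0)$ and assume $[G:C]\ge3$. Let $G'\le\Oo(L)$ be a group containing $C$ for which the single port $(C,e)$ is dominant. Suppose that there is a non-isotropic vector $y\in L$, orthogonal to $e$, on which $C$ acts by the same signs as on $e$.

Then there is $t\in\Oo(L)$ centralizing $C$ such that
\[
\langle G,\ tG't^{-1}\rangle=G*_CtG't^{-1}
\]
and $(C_i,e_i)_{1\le i\le k}$ is dominant for this group. The element $t$ and a new constant can be computed from the vectors $e_i,y$ and the two given constants.
\end{lem}

\begin{proof}
After doubling $y$ we may assume that $(y,y)$ is even. For a positive integer $N$ let $t$ be the Eichler transformation
\[
t(v)=v+N(v,e)y-N(v,y)e-\tfrac12N^2(y,y)(v,e)e .
\]
It belongs to $\Oo(L)$, and its inverse is obtained by replacing $N$ with $-N$. It centralizes $C$, since the formula is unchanged when $e$ and $y$ both change sign.

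Let $\pi(v)=(e,v)e$. Let $c$ be a constant valid for both groups, and put
\[
c'=\min\Big\{c,\ \frac{c^2}{2(\|\pi\|+1)}\Big\}.
\]
All implied constants below are computable and depend only on the form, the vectors $e_i,y$, and $c$. Call an endomorphism of $L\otimes\R$ \emph{close to $\pi$} if it is a nonzero multiple of $\pi+O(1/N)$. Both $t$ and $t^{-1}$ are close to $\pi$. For every endomorphism $m$ we have
\begin{equation}\label{eq:sandwich}
\big(\pi+O(1/N)\big)\,m\,\big(\pi+O(1/N)\big)=(e,me)\,\pi+O(\|m\|/N).
\end{equation}
By dominance, $h^t:=tht^{-1}$ is therefore close to $\pi$, uniformly for $h\in G'\setminus C$.

Consider a word
\[
w=g_0h_1^tg_1\cdots h_l^tg_l,\qquad g_0,g_l\in G,\quad g_1,\dots,g_{l-1}\in G\setminus C,\quad h_1,\dots,h_l\in G'\setminus C .
\]
If $l\ge1$, call $w$ $(i,j)$-admissible when $g_0$ is $(i,0)$-admissible and $g_l$ is $(0,j)$-admissible. We claim that, if $N$ is large, every $(i,j)$-admissible word satisfies
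\begin{equation}\label{eq:claim}
|(e_i,we_j)|\ge c'\|w\| .
\end{equation}
We use induction on $l$. The case $l=0$ is the hypothesis. For $l\ge1$ write $w=g_0xg_l$. If $l=1$, then $x$ is close to $\pi$. If $l\ge2$, then $x=h_1^t\,m\,h_l^t$ for a shorter $(0,0)$-admissible word $m$. By (\ref{eq:sandwich}) and the induction hypothesis, $x$ is again close to $\pi$. The implied constant does not depend on $l$, because $c'$ does not. So $x=\mu(\pi+O(1/N))$ with $\mu\ne0$, and
\[
(e_i,we_j)=\mu\Big((e_i,g_0e)(e,g_le_j)+O\big(\|g_0\|\,\|g_l\|/N\big)\Big).
\]
For $N$ beyond a computable bound that is independent of $w$, we obtain
\[
|(e_i,we_j)|\ge\tfrac12c^2|\mu|\,\|g_0\|\,\|g_l\|
\quad\text{and}\quad
\|w\|\le(\|\pi\|+1)|\mu|\,\|g_0\|\,\|g_l\| .
\]
This proves (\ref{eq:claim}). When $i,j\ge1$, every word with $l\ge1$ is $(i,j)$-admissible. Hence the remaining ports are dominant.

It remains to see that a word $w$ with $l\ge1$ is not the identity. Since $[G:C]\ge3$, there is $g\in G$ with $gg_0\notin C$ and $g_lg^{-1}\notin C$. Then $gwg^{-1}$ is $(0,0)$-admissible, so $(e,gwg^{-1}e)\ne0=(e,e)$.
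\end{proof}

\section{The Weyl Group of a Matrix Group}

In this section we attach root systems to a matrix group generated by involutions. We first find an orthogonal representation in which the generators have dominant ports. We then split each generator into reflections. If a positive root system is wanted, the roots of norm $-2$ are removed with the help of the Coxeter group of type $E_{10}$.

Let $\Gamma\le\GL_d(\Z)$ be an infinite group generated by involutions $a_1,\dots,a_m$. We assume that there is a character
\[
\chi:\Gamma\to\{\pm1\}\quad\text{with}\quad\chi(a_1)=\dots=\chi(a_m)=-1 .
\]
We write $|X|$ for the Euclidean norm of a matrix $X$, so that $|X|^2$ is the sum of the squares of its entries.

\begin{constr}\label{constr:L}
Let $\calP$ be the group of integer polynomials of degree at most $4$ in the entries of a $d\times d$ matrix $X$. Let $\Gamma$ act on it by
\[
(g\varphi)(X)=\chi(g)\varphi(Xg).
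\]
This action is faithful. Put $V=\calP^m$, and equip $V\oplus V^*$ with the form for which both summands are isotropic and are paired by evaluation. Let $\Z[C_2]$ be the lattice with an orthonormal basis $1,\tau$, on which $g\in\Gamma$ interchanges $1$ and $\tau$ if $\chi(g)=-1$ and acts trivially otherwise. Set
\[
L_1=(V\oplus V^*)\oplus\big(\Z[C_2]\otimes I_{1,1}\big),\qquad L=L_1\oplus L_1\oplus\Hy^8,
\]
with the trivial action on $I_{1,1}$ and $\Hy^8$. Then $L\cong I_{n,n}$, where $n$ depends only on $d$ and $m$. We regard $\Gamma$ as a subgroup of $\Oo(L)$. There is a computable constant $c_0$ with
\begin{equation}\label{eq:norm}
\|g\|\le c_0\big(|g|^4+|g^{-1}|^4\big)\qquad(g\in\Gamma).
\end{equation}
\end{constr}

\begin{lem}\label{lem:ports}
There are vectors $e_j\in L$ with $a_je_j=-e_j$ such that the pairs $(\langle a_j\rangle,e_j)$, $1\le j\le m$, form a dominant family of ports for $\Gamma$, with a computable constant.
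\end{lem}

\begin{proof}
Put $\psi_{jj}(X)=|X-1|^2|X-a_j|^2$, and $\psi_{ij}(X)=|X|^4$ for $i\ne j$. Let $u_j\in V$ have $i$-th component $\psi_{ij}(X)+\psi_{ij}(Xa_j)$. Let $u_i^*\in V^*$ send $(\varphi_1,\dots,\varphi_m)$ to $\varphi_i(1)+\varphi_i(a_i)$. Both $u_j$ and $u_j^*$ are negated by $a_j$, and
\[
u_i^*(gu_j)=\chi(g)\Psi_{ij}(g),\quad\text{where}\quad
\Psi_{ij}(g)=\sum_{b\in\langle a_i\rangle,\ b'\in\langle a_j\rangle}\psi_{ij}(bgb').
\]
Let $e_j=u_j+u_j^*$, in the first copy of $L_1$. Then
\[
(e_i,ge_j)=\chi(g)\big(\Psi_{ij}(g)+\Psi_{ji}(g^{-1})\big).
\]
In particular $e_j$ is isotropic.

Distinct integer matrices $g,b$ satisfy $|g-b|\ge1$, and hence $|g|\le(1+|b|)\,|g-b|$. So there is a computable $c_1>0$ such that $\Psi_{ij}(g)\ge\psi_{ij}(g)\ge c_1|g|^4$ for every $(i,j)$-admissible $g$. In this case $g^{-1}$ is $(j,i)$-admissible, and the assertion follows from (\ref{eq:norm}).
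\end{proof}

Let $M$ be the root lattice of type $E_{10}$ with the sign of the form reversed. It is the even unimodular lattice $\Hy\oplus E_8(-1)$ of signature $(1,9)$, and its simple roots have norm $-2$. Their reflections generate the Coxeter group $W_{10}$ of type $E_{10}$.

\begin{lem}\label{lem:frame}
Let $a=a_j$ and $e=e_j$. There is a set $\Phi\subseteq L$ of at least eight pairwise orthogonal roots, half of them of norm $2$, with the following properties.
\begin{enumerate}
\item[(i)] $a=\prod_{\alpha\in\Phi}r_\alpha$.
\item[(ii)] The roots of norm $-2$ in $\Phi$ can be grouped in pairs, each of which is a pair of simple roots in a sublattice of $L$ isometric to $M$.
\item[(iii)] $(e,xe)\ne0$ for all $x\in\calW(\Phi)\setminus\{1,a\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Every integral representation of a group of order two is a direct sum of trivial, sign and regular representations \cite[\S74]{CR}. So $V\oplus V^*$ is an $a$-invariant orthogonal sum of copies of $\Hy$ with $a=1$, copies of $\Hy$ with $a=-1$, and copies of $\Z[C_2]\otimes\Hy$. Since $\Hy\oplus I_{1,1}\cong I_{2,2}$, the summands of the last kind together with $\Z[C_2]\otimes I_{1,1}$ form a lattice $\Z[C_2]\otimes I_{r,r}$.

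On a plane $\Hy$ with standard isotropic basis $v,v'$, the map $-1$ is the product of the reflections in $v+v'$ and $v-v'$. On $\Z[C_2]\otimes I_{r,r}$, the map $a$ is the product of the reflections in the roots $(1-\tau)\otimes x$, where $x$ runs through an orthogonal basis of $I_{r,r}$. Let $\Phi$ consist of these roots, taken in both copies of $L_1$. Then (i) holds, and half of the roots have norm $2$. Since $a$ acts nontrivially on $V$, each copy contributes at least four roots.

Let $\beta\in\Phi$ have norm $-2$ and lie in the first copy of $L_1$. There is an isotropic vector $b$ in that copy with $(b,\beta)=1$. Indeed, for $\beta=v-v'$ take $b=v'$. For $\beta=(1-\tau)\otimes x$ take $b=1\otimes(x_+-x)$, where $x_+$ is a basis vector of norm $1$. Let $\beta',b'$ be the same vectors in the second copy.

List the simple roots of $M$ as $\delta,\delta',z_1,\dots,z_8$ with $(\delta,\delta')=0$. Let $v_i,v_i'$ be the standard basis of $\Hy^8$, and put
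\[
h_i=v_i-v_i'+\sum_{k<i}(z_i,z_k)v_k' .
\]
The $h_i$ have the same Gram matrix as the $z_i$. Therefore
\[
\delta\mapsto\beta,\qquad\delta'\mapsto\beta',\qquad z_i\mapsto(z_i,\delta)b+(z_i,\delta')b'+h_i
\]
is an isometric embedding of $M$. This proves (ii).

Properties (i) and (ii) are preserved by the centralizer $Z(a)$ of $a$ in $\Oo(L)$. Let $L^-$ be the sublattice on which $a=-1$. It has signature $(k,k)$ with $k\ge4$. The group $Z(a)$ induces a subgroup of finite index in $\Oo(L^-)$. By Borel's density theorem the Zariski closure of this subgroup contains the special orthogonal group. So the orbit $Z(a)e$ is Zariski dense in the isotropic cone of $L^-$.

For $x\in\calW(\Phi)\setminus\{1,a\}$, the involution $x$ is not scalar on $L^-$. So the quadratic form $(v,xv)$ is not a multiple of $(v,v)$, and it does not vanish identically on this irreducible cone. Hence there is $u\in Z(a)$ with $(ue,xue)\ne0$ for all these $x$. Replacing $\Phi$ by $u^{-1}\Phi$ gives (iii).
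\end{proof}

The next lemma is what allows us to dispense with roots of norm $-2$.

\begin{lem}\label{lem:E10}
The group $B=\{\det(w)\,w:w\in W_{10}\}\le\Oo(M)$ is isomorphic to $W_{10}$. It is generated by finitely many reflections in roots of norm $+2$.
\end{lem}

\begin{proof}
The first statement holds because $-1\notin W_{10}$. Let $s_0$ be the simple reflection which extends $E_8$ to the affine diagram, and let $s_{-1}$ be the one which extends this to $E_{10}$. Let $z$ be the longest element of $W(E_8)$. It acts as $-1$ on $E_8(-1)$ and as $1$ on $\Hy$. The root of $s_{-1}$ lies in $\Hy$, so it is $\pm(v-v')$. Thus $w_0=zs_{-1}$ has determinant $-1$, and $-w_0$ is the reflection in the root $v+v'$ of norm $2$. Since $B$ is finitely generated, it suffices to show that the conjugates of $w_0$ generate $W_{10}$.

Consider the quotient of $W_{10}$ by these conjugates. There $s_{-1}=z$, and so $(zs_0)^3=1$. In the affine Weyl group $T\rtimes W(E_8)$, the element $(zs_0)^3$ has linear part $zs_\theta$, where $\theta$ is the highest root of $E_8$. So the image of $zs_\theta$ lies in the image of the translation group $T$. By conjugation the same holds for $zs$, for every reflection $s\in W(E_8)$. It follows that the rotation subgroup of $W(E_8)$ has abelian image.

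This rotation subgroup contains the perfect group $\mathrm{Alt}(5)\le W(A_4)$, which must map trivially. So two adjacent simple reflections have the same image. Since the diagram is a simply laced tree, all simple reflections then have the same image. As $w_0$ has odd length, the quotient is trivial.
\end{proof}

\begin{prop}\label{prop:limb}
Let $a=a_j$ and $e=e_j$. There is a finite set $\Phi^+$ of roots of norm $2$, one of which is negated by $a$, such that $a\in\calW(\Phi^+)$ and the port $(\langle a\rangle,e)$ is dominant for $\calW(\Phi^+)$. This group is the amalgam of a finite group with finitely many copies of $W_{10}$ over subgroups of order two.
\end{prop}

\begin{proof}
Let $\Phi$ be as in Lemma~\ref{lem:frame}. Let $\beta_l,\beta_l'$ be its pairs of roots of norm $-2$, and let $M_l$ be the corresponding copies of $M$. Put $c_l=r_{\beta_l}r_{\beta_l'}$. Let $E\le\calW(\Phi)$ be generated by the $c_l$ and by the reflections in the roots of norm $2$ in $\Phi$. It contains $a$.

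Since $M_l$ is unimodular, $L=M_l\oplus M_l^\perp$. Let $B_l$ be the group of Lemma~\ref{lem:E10} on $M_l$, extended by the identity on $M_l^\perp$. It contains $c_l$, and it is generated by finitely many reflections in roots of norm $2$.

We choose, one after another, isotropic vectors $f_l\in L$ orthogonal to $\beta_l$ and $\beta_l'$, subject to the following conditions.
\begin{enumerate}
\item[(1)] The component $p$ of $f_l$ in $M_l$ has positive norm. The only vectors of norm $-2$ in $M_l$ orthogonal to $p$ are $\pm\beta_l,\pm\beta_l'$.
\item[(2)] $(f_l,xf_l)\ne0$ for $x\in E\setminus\langle c_l\rangle$.
\item[(3)] $(f_l,xe)\ne0$ and $(f_l,xf_k)\ne0$ for $x\in E$ and $k<l$.
\end{enumerate}
To see that this is possible, let $Y$ be the orthogonal complement of $\beta_l,\beta_l'$ in $L\otimes\R$. It contains $\Hy^8$, so rational vectors are dense in its isotropic cone. Condition (1) defines a nonempty open subset of this cone, because $M_l^\perp$ contains vectors of negative norm and the mirrors of $W_{10}$ are locally finite in hyperbolic space. In (2), the involution $x$ is not scalar on $Y$, so the polynomial in question does not vanish on the whole cone. In (3), the nonzero isotropic vectors $xe,xf_k$ do not lie in the definite plane $Y^\perp$, so the same is true. Hence a rational solution exists, and we scale it into $L$.

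By (2), (3) and Lemma~\ref{lem:frame}(iii), the ports $(\langle a\rangle,e)$ and $(\langle c_l\rangle,f_l)$ form a dominant family for the finite group $E$.

The port $(\langle c_l\rangle,f_l)$ is also dominant for $B_l$. Indeed, for $b=\det(w)w\in B_l$ we have
\[
(f_l,bf_l)=\det(w)\,(p,wp)-(p,p).
\]
Here $(p,wp)\ge(p,p)>0$, with equality only if $wp=p$. The stabilizer of $p$ in $W_{10}$ is generated by reflections, so by (1) it is $\langle r_{\beta_l},r_{\beta_l'}\rangle$. Thus $(f_l,bf_l)$ is a nonzero integer for $b\notin\langle c_l\rangle$, and then
\[
|(f_l,bf_l)|\ge\frac{(p,wp)}{1+(p,p)} .
\]
On the other hand, with respect to the positive definite form $2(v,p)^2/(p,p)-(v,v)$ on $M_l\otimes\R$, the operator norm of $w$ is at most $2(p,wp)/(p,p)$. This gives dominance with a computable constant.

Now use Lemma~\ref{lem:glue} to attach conjugates of the groups $B_l$ to $E$, one at a time. For $y$ take any non-isotropic vector of $L$ orthogonal to $\beta_l,\beta_l',f_l$. The resulting group is generated by the reflections in the roots of norm $2$ in $\Phi$ and by the conjugates of the $B_l$. It has the required properties.
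\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:star}
Let $\Gamma$ and $L$ be as in Construction~\ref{constr:L}. From the matrices $a_1,\dots,a_m$ one can compute finite sets of roots $\Pi_1,\dots,\Pi_m\subseteq L$ with the following properties. Each group $G_j=\calW(\Pi_j)$ contains $a_j$, and the Weyl group of $\Pi=\bigcup_j\Pi_j$ is the amalgam
\begin{equation}\label{eq:star}
\calW=\big(\cdots(\Gamma*_{\langle a_1\rangle}G_1)*_{\langle a_2\rangle}\cdots\big)*_{\langle a_m\rangle}G_m .
\end{equation}
The sets $\Pi_j$ may be chosen in either of two ways.
\begin{enumerate}
\item[(I)] Each $\Pi_j$ consists of pairwise orthogonal roots, and $a_j$ is the product of their reflections.
\item[(II)] All roots have norm $2$, and each $G_j$ is the amalgam of a finite group with finitely many copies of $W_{10}$ over subgroups of order two.
\end{enumerate}
\end{thm}

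\begin{proof}
Start with $\Gamma$ and the ports of Lemma~\ref{lem:ports}. For $j=1,\dots,m$, apply Lemma~\ref{lem:glue} at the port $(\langle a_j\rangle,e_j)$. In case (I) take for $G'$ the group $\calW(\Phi)$ of Lemma~\ref{lem:frame}, and in case (II) the group $\calW(\Phi^+)$ of Proposition~\ref{prop:limb}. For $y$ take a non-isotropic vector orthogonal to $e_j$ and negated by $a_j$. Let $\Pi_j$ be $t\Phi$ or $t\Phi^+$.

The sets $\Phi$, the embeddings of $M$ and the vectors $f_l$ and $y$ are subject only to conditions that can be checked in finitely many steps. So they can be found by enumeration. The generating reflections of $B$ are chosen once and for all. All constants, and hence all the elements $t$, are computable.
\end{proof}

\begin{rem}\label{rem:tree}
No $a_j$ is a reflection of $L$. So a reflection $r_\alpha$, $\alpha\in R=R(\Pi)$, fixes no edge of the Bass--Serre tree of (\ref{eq:star}), and it fixes exactly one vertex. This has three consequences.
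\begin{enumerate}
\item[(i)] If $wr_\alpha w^{-1}=r_\beta$ with $\alpha\in\Pi_j$, $\beta\in\Pi_k$ and $w\in\calW$, then $j=k$ and $w\in G_j$.
\item[(ii)] $R$ is irreducible. Otherwise some $r_\beta$ would commute with all conjugates of some $r_\alpha$, and it would fix more than one vertex.
\item[(iii)] $\calW$ acts faithfully on $R$. An element fixing all roots is central and fixes an edge, so it is $1$ or some $a_j$. But $a_j$ negates a root. Thus it does not matter whether $\calW$ is defined on $L$ or on the span of $R$.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm:retract}
Let $\Gamma_0\le\GL_d(\Z)$ be finitely generated. There is an irreducible positive root system whose Weyl group has a subgroup of finite index which retracts onto a copy of a subgroup of finite index in $\Gamma_0$.
\end{thm}

\begin{proof}
We may assume that $\Gamma_0$ is infinite. Let $A$ be its abelianization, let $b$ be the rank of $A$, and let $k=b+3$. In the wreath product $\Gamma_0^k\rtimes S_k\le\GL_{dk}(\Z)$, write $\gamma^{(i)}$ for $\gamma\in\Gamma_0$ placed in the $i$-th factor. Let $\Gamma$ be generated by the transpositions $(ij)$ and their conjugates by $\gamma^{(i)}$, where $\gamma$ runs through a finite generating set. The sign of the permutation is a character $\chi$ as required.

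The group $\Gamma$ contains the elements $\gamma^{(i)}(\gamma^{(j)})^{-1}$. Taking commutators and using $k\ge3$, we see that it contains $[\gamma,\gamma']^{(i)}$ for all generators $\gamma,\gamma'$. Its intersection with the $i$-th factor is normal in that factor, so this intersection contains the commutator subgroup. Hence $\Gamma=D\rtimes S_k$, where $D$ consists of the tuples whose images in $A$ have sum zero.

Choose $t_1,\dots,t_b\in\Gamma_0$ with independent images $\bar t_i\in A$. The elements $g\in\Gamma_0$ whose image has the form $\sum n_i(g)\bar t_i$ form a subgroup $\Gamma_1$ of finite index. The homomorphism
\[
s:\Gamma_1\to D,\qquad s(g)=\big(g,t_1^{-n_1(g)},\dots,t_b^{-n_b(g)},1,1\big),
\]
is a section of the first projection $\mathrm{pr}_1$ over $\Gamma_1$.

Let $\calW$ be given by Theorem~\ref{thm:star}(II), and let $\calW'$ be a torsion-free subgroup of finite index. It acts on the tree with trivial edge stabilizers. So $\calW'\cap\Gamma$ is a free factor of $\calW'$, and there is a retraction $q:\calW'\to\calW'\cap\Gamma$. Put $\Gamma_2=s^{-1}(\calW')$. The elements $w\in\calW'$ with $q(w)\in D$ and $\mathrm{pr}_1q(w)\in\Gamma_2$ form a subgroup of finite index, and $s\circ\mathrm{pr}_1\circ q$ retracts it onto $s(\Gamma_2)$.
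\end{proof}

\begin{exmp}
Let $k\ge1$, and let $S$ be the kernel of the map from a product of $k+1$ free groups of rank two to $\Z$ which sends all free generators to $1$. By a theorem of Stallings and Bieri, $S$ is of type $F_k$ but not of type $F_{k+1}$ \cite{Bie}. It is generated by the elements $xy^{-1}$, where $x,y$ are free generators of different factors. The automorphism $\iota$ which inverts all free generators inverts these elements. So Theorem~\ref{thm:star}(II) applies to $S\rtimes\langle\iota\rangle$, with the generators $\iota$ and $xy^{-1}\iota$. The groups $G_j$ are of type $F_\infty$ and the edge groups are finite. We obtain a positive root system whose Weyl group is of type $F_k$ but not of type $F_{k+1}$.
\end{exmp}

\section{The Presentation by Conjugation}

In this section we bound the kernel $K(R)$ from above for an arbitrary root system, and from below for the root systems of Theorem~\ref{thm:star}. As a first application we obtain a group $\hat\calW$ with unsolvable word problem. The first lemma is standard.

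\begin{lem}\label{lem:upper}
Let $R=R(\Pi)$ with $\Pi$ finite. Then $\hat\calW$ is finitely generated and $K(R)$ is central. If $\calW$ is finitely presented, then $K(R)$ is finitely generated. If $H_2(\calW;\Z)$ is finite, then $K(R)$ is finite.
\end{lem}

\begin{proof}
If $\hat w\in\hat\calW$ maps to $w\in\calW$, then $\hat w\hat r_\alpha\hat w^{-1}=\hat r_{w\alpha}$. So $K(R)$ is central, and the elements $\hat r_\alpha$, $\alpha\in\Pi$, generate $\hat\calW$. Let $F$ be the free product of groups of order two indexed by $\Pi$, and let $N$ be the kernel of $F\to\calW$. Then $K(R)$ is a quotient of $N/[F,N]$. This group is finitely generated if $\calW$ is finitely presented. The last statement follows from the exact sequence $H_2(\calW;\Z)\to N/[F,N]\to H_1(F;\Z)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $\calW$ be as in Theorem~\ref{thm:star}. Let $\tilde\Gamma$ be a central extension of $\Gamma$ by an abelian group $Z$, in which each $a_j$ lifts to an involution $\tilde a_j$. Then this extension is the restriction of a central extension $\tilde\calW$ of $\calW$ by $Z$, and there is a homomorphism $\hat\calW\to\tilde\calW$ over $\calW$. If the $\tilde a_j$ generate $\tilde\Gamma$, then $K(R)$ maps onto $Z$.
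\end{prop}

\begin{proof}
Let $\tilde\calW$ be the amalgam of $\tilde\Gamma$ with the groups $Z\times G_j$, where $Z\times\langle\tilde a_j\rangle$ is identified with $Z\times\langle a_j\rangle$. This is a central extension of $\calW$ by $Z$ which contains $\tilde\Gamma$ and a copy of each $G_j$.

For $\alpha\in\Pi_j$ and $w\in\calW$, send $\hat r_{w\alpha}$ to $\tilde wr_\alpha\tilde w^{-1}$. Here $r_\alpha\in G_j\le\tilde\calW$, and $\tilde w$ is any lift of $w$. By Remark~\ref{rem:tree}(i) this element depends only on the reflection $r_{w\alpha}$. These lifts are involutions, and they are permuted by conjugation. So they satisfy the relations of $\hat\calW$.

The image of the resulting homomorphism contains all $G_j$, and hence all $\tilde a_j$. If these generate $\tilde\Gamma$, the image contains $Z$. The preimage of $Z$ is $K(R)$.
\end{proof}

The next proof combines Mihailova's fibre product with a central extension of a wreath product, of the kind introduced by {\sc P.~Hall} \cite{Hal}.

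\begin{thm}\label{thm:word}
There is a finite set $\Pi$ of roots of norm $2$ in a lattice $L$ such that $R(\Pi)$ is not a recursive subset of $L$, and the finitely generated group $\hat\calW$ has unsolvable word problem.
\end{thm}

\begin{proof}
Take a finitely presented group with unsolvable word problem, and amalgamate it with a dihedral group over the cyclic group of each generator. The result is a finitely presented group $Q_0$ with unsolvable word problem, generated by a finite set $X_0$ of involutions. Let $\rho_1,\dots,\rho_r$ be its relators, apart from the squares of the generators. Put $Q=Q_0*\langle t\mid t^2\rangle$ and $X=X_0\cup\{t\}$. Let $F$ be the free product of groups of order two on the set $X\cup\{b\}$, where $b$ is a new letter. Let $\pi:F\to Q$ be the natural map with $\pi(b)=1$.

The group $\Gamma=F\times F$ is a group of integer matrices. Let $\Delta$ be the subgroup generated by the involutions
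\begin{equation}\label{eq:gens}
(x,x),\quad(x,\rho_lx\rho_l^{-1})\quad(x\in X,\ 1\le l\le r),\qquad(b,1),\quad(tbt,b).
\end{equation}
Together with the elements $(x,1)$, $x\in X$, they generate $\Gamma$. The parity of the length of the first component defines a character $\chi$. Apply Theorem~\ref{thm:star}(II) to this generating set of $\Gamma$. Let $\Pi$ be the union of only those sets $\Pi_j$ which belong to the generators (\ref{eq:gens}). By the normal form theorem for amalgams, $\calW=\calW(\Pi)$ is the amalgam of $\Delta$ with the corresponding groups $G_j$, and
\begin{equation}\label{eq:amal}
\langle\Gamma,\calW\rangle=\Gamma*_\Delta\calW .
\end{equation}
Remark~\ref{rem:tree} and Proposition~\ref{prop:lower} apply to $\calW$, with $\Delta$ in place of $\Gamma$.

The group $\Delta$ contains $(tbt,1)$, hence $(1,b)$, hence the diagonal. So $N=\{h:(1,h)\in\Delta\}$ is normal in $F$, and the $\rho_l$ are central modulo $N$. Also $\pi(g)=\pi(h)$ for all $(g,h)\in\Delta$. For a word $u$ in $X_0$ put
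\[
w_u=utu^{-1}t\in F,\qquad g_u=(1,w_u)\in\Gamma .
\]
If $u=1$ in $Q_0$, then $u$ is central modulo $N$, so $g_u\in\Delta$. If $u\ne1$ in $Q_0$, then $\pi(w_u)\ne1$, so $g_u\notin\Delta$.

Fix $\alpha\in\Pi$. If $g_u\in\Delta$, then $g_u\alpha\in R(\Pi)$. Otherwise $g_ur_\alpha g_u^{-1}$ is a reduced word of length three in (\ref{eq:amal}). It then does not lie in $\calW$, so $g_u\alpha\notin R(\Pi)$. Thus $R(\Pi)$ is not recursive.

The element $(b,1)$ commutes with
\[
y_u=(1,w_ubw_u^{-1})=(w_u,w_u)(1,b)(w_u,w_u)^{-1}\in\Delta .
\]
Let $z_u\in K(R)$ be the commutator of lifts of $(b,1)$ and $y_u$ to $\hat\calW$. It does not depend on the lifts, and a word representing it can be computed from $u$. Define $z$ in the same way with $(1,b)$ in place of $y_u$. We show that $z_u=z$ if and only if $u=1$ in $Q_0$, which will finish the proof.

If $u=1$, then conjugation by $g_u\in\calW$ fixes $(b,1)$ and takes $(1,b)$ to $y_u$. Since $K(R)$ is central, $z_u=z$.

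For the converse, let $H$ be the group generated by involutions $p_q,p_q'$ $(q\in Q)$ and a central involution $\zeta$, where all generators commute except that $[p_q,p_q']=\zeta$. It is a central product of dihedral groups of order eight, so $\zeta\ne1$. The group $Q$ acts on $H$ by translating the indices. Map $F$ to $(\Z/2)[Q]\rtimes Q$ by sending $x\in X$ to $\pi(x)$ and $b$ to the basis element indexed by $1$. Applying this to both components gives a homomorphism
\[
\Delta\to(H/\langle\zeta\rangle)\rtimes Q .
\]
Let $\tilde\Delta$ be the pullback of the central extension $H\rtimes Q$. The generators (\ref{eq:gens}) lift to involutions, by means of the elements $\pi(x)$, $\pi(x)$, $p_1$ and $p_tp_1'$. By Proposition~\ref{prop:lower}, there is a homomorphism $K(R)\to\langle\zeta\rangle$ which sends $z$ to $[p_1,p_1']=\zeta$ and $z_u$ to $[p_1,p'_{\pi(w_u)}]$. The latter is trivial if $u\ne1$.
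\end{proof}

\section{Undecidability}

In this section we encode Diophantine equations in groups generated by involutions, and derive the main theorems. We use Matiyasevich's theorem in the following form \cite{Mat}: there are integers $\nu\ge2$ and $D$ such that no algorithm decides whether a polynomial $P\in\Z[x_1,\dots,x_{\nu-1}]$ of degree at most $D$ has a zero in $\Z^{\nu-1}$. From now on $P$ denotes such a polynomial.

Let $F$ be the free product of $\nu+1$ groups of order two, with generators $a_0,\dots,a_\nu$. It acts on $\Z^\nu$ by
\[
a_0\cdot x=-x,\qquad a_i\cdot x=\varepsilon_i-x\quad(1\le i\le\nu),
\]
where $\varepsilon_i$ is the standard basis. (The image $\Z^\nu\rtimes\{\pm1\}$ is the quotient of an extended affine Weyl group of type $A_1$ by its centre.) The action is transitive and has infinite kernel. The groups below are graph-wreath products in the terminology of \cite{KM}. Their linearity rests on the positivity of roots discovered by Tits and Vinberg \cite{Vin}.

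\begin{prop}\label{prop:GammaP}
There is an integer $d$ such that from $P$ one can compute $\nu+2$ involutions in $\GL_d(\Z)$ which generate an infinite group $\Gamma_P$ with the following properties.
\begin{enumerate}
\item[(i)] $\Gamma_P$ is the quotient of the free product of these $\nu+2$ groups of order two by a set of commutators.
\item[(ii)] If $P$ has no zero, this set is empty.
\item[(iii)] If $P$ has a zero, then $\Gamma_P$ has a central extension by an infinite elementary abelian $2$-group, which is generated by involutions lifting the generators.
\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
P^*(x)=(1-x_\nu)^2+x_\nu^2P(x_1,\dots,x_{\nu-1})^2 .
\]
Then $P^*\ge0$ and $P^*(0)=1$, and $P^*$ has an integer zero if and only if $P$ has one. Let $\rho$ be a faithful integral representation of $F$, for instance its geometric representation as a Coxeter group. For $g\in F$ set
\[
f(g)=2\big(1-|\rho(g)-1|^2-|\rho(g^{-1})-1|^2\big)\,P^*(g\cdot0)\,P^*(g^{-1}\cdot0).
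\]
We have $f(1)=2$ and $f(g)=f(g^{-1})$. For $g\ne1$, the integer $f(g)$ is either $0$ or at most $-2$. The set $\Sigma=\{g:f(g)=0\}$ is empty if $P$ has no zero, and infinite otherwise.

Let $\sigma$ be the direct sum of $\rho$, of the linear representation on $\Z^{\nu+1}$ given by the affine action, and of their duals. Then $f(g)=\varphi(\sigma(g))$ for a computable integer polynomial $\varphi$ in the matrix entries. Its degree is at most a number $D'$ which is independent of $P$. Let $\calP'$ be the group of all integer polynomials of degree at most $D'$ in these entries. The group $F$ acts faithfully on it by right translation through $\sigma$.

Put $\Z^d=\calP'\oplus\Z$, with the trivial action on the last summand. Let $v=(\varphi,1)$, and let $v^*(\psi,k)=\psi(1)$. Then $v^*(gv)=f(g)$. The map $s(x)=x-v^*(x)v$ is an involution, and we define
\[
\Gamma_P=\langle a_0,\dots,a_\nu,s\rangle\le\GL_d(\Z).
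\]
The conjugates $s_g=gsg^{-1}$ satisfy
\begin{equation}\label{eq:cartan}
s_g(hv)=hv-f(g^{-1}h)\,gv\qquad(g,h\in F),
\end{equation}
and $s_g$ commutes with $s_h$ if $g^{-1}h\in\Sigma$. Let $C$ be the right-angled Coxeter group with generators $c_g$ $(g\in F)$, in which $c_g$ and $c_h$ commute for $g^{-1}h\in\Sigma$. We obtain a surjective homomorphism $C\rtimes F\to\Gamma_P$ with $c_g\mapsto s_g$.

We show that it is injective. Every finite principal submatrix of $(f(g^{-1}h))_{g,h}$ is a generalized Cartan matrix. Its Weyl group is the corresponding parabolic subgroup of $C$, and every nontrivial element of this Weyl group sends some simple root to a negative root \cite[Lemma~3.11 and Proposition~3.13]{Kac}. Let $1\ne w\in C$. By (\ref{eq:cartan}) there is $g\in F$ such that $w(gv)$ is a combination of vectors $hv$ with nonpositive coefficients, not all zero. So the last coordinate of $w(gv)$ is negative. All vectors $hv$ have last coordinate $1$. Hence $w$ does not act as an element of $F$. As $F$ acts faithfully, injectivity follows. Therefore
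\[
\Gamma_P=\big\langle a_0,\dots,a_\nu,s\ \big|\ a_i^2,\ s^2,\ [s,gsg^{-1}]\ (g\in\Sigma)\big\rangle,
\]
which gives (i) and (ii).

For (iii), let $Z$ be the vector space over $\Z/2$ with one basis element $z_g=z_{g^{-1}}$ for each set $\{g,g^{-1}\}\subseteq\Sigma$. Let $\tilde C$ be generated by $Z$, which is declared central, and by involutions $\tilde c_g$, subject to
\[
[\tilde c_g,\tilde c_h]=z_{g^{-1}h}\qquad(g^{-1}h\in\Sigma).
\]
We check that $Z$ injects into $\tilde C$. Order the set $F$ totally. Define a bilinear map $\omega$ from $(\Z/2)[F]\times(\Z/2)[F]$ to $Z$ by $\omega(g,h)=z_{g^{-1}h}$ if $g>h$ and $g^{-1}h\in\Sigma$, and $\omega(g,h)=0$ otherwise. The relations of $\tilde C$ hold in the central extension of $(\Z/2)[F]$ by $Z$ with cocycle $\omega$, so $Z$ injects.

The group $F$ acts on $\tilde C$ by translating the indices of the $\tilde c_g$ and fixing $Z$. So $\tilde C\rtimes F$ is a central extension of $\Gamma_P$ by $Z$. It is generated by the involutions $a_0,\dots,a_\nu,\tilde c_1$.
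\end{proof}

By (i), the group $\Gamma_P$ has a character $\chi$ which is $-1$ on all generators. So Theorem~\ref{thm:star} applies to it. The lattice $L\cong I_{n,n}$ depends only on $d$ and $\nu$, and is therefore the same for all $P$.

\begin{thm}\label{thm:main}
From $P$ one can compute a finite set $\Pi$ of roots in $L$ such that $R=R(\Pi)$ is irreducible and minimal, and the following holds for its Weyl group $\calW$.
\begin{enumerate}
\item[(i)] If $P$ has no zero, then $\{r_\alpha:\alpha\in\Pi\}$ is a right-angled Coxeter generating set. So $\calW$ has a Coxeter presentation and the presentation by conjugation.
\item[(ii)] If $P$ has a zero, then $K(R)$ is not finitely generated, and $\calW$ is not finitely presented. So $\calW$ does not have the presentation by conjugation, and it is not isomorphic to any Coxeter group.
\end{enumerate}
In particular, the existence of either presentation is undecidable for finite sets of roots in $L$.
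\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:star}(I) to $\Gamma_P$. The root system is irreducible by Remark~\ref{rem:tree}. By (\ref{eq:star}) and Proposition~\ref{prop:GammaP}(i), the group $\calW$ is the quotient of the free product $G_1*\dots*G_m$ by a set of commutators. Each $G_j$ is elementary abelian, with basis $\{r_\alpha:\alpha\in\Pi_j\}$. So the abelianization of $\calW$ is $(\Z/2)^\Pi$, and the conjugacy classes of root reflections map bijectively to a basis. Hence $R$ is minimal.

If $P$ has no zero, then $\calW=G_1*\dots*G_m$, which is a right-angled Coxeter group on the given reflections. The reflections in the roots of $R$ are exactly the conjugates of these generators. A Coxeter group has the presentation by conjugation with respect to this set \cite[Section~3]{Hof07}.

If $P$ has a zero, then $K(R)$ maps onto an infinite elementary abelian group, by Propositions~\ref{prop:GammaP}(iii) and~\ref{prop:lower}. By Lemma~\ref{lem:upper}, the group $\calW$ is not finitely presented. A finitely generated Coxeter group has finite rank, and so is finitely presented.
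\end{proof}

\begin{thm}\label{thm:mainpos}
From $P$ one can compute a finite set $\Pi$ of roots of norm $2$ in $L$ such that $R=R(\Pi)$ is irreducible, and the following holds for its Weyl group $\calW$.
\begin{enumerate}
\item[(i)] If $P$ has no zero, then $\calW$ is finitely presented and $K(R)$ is finite.
\item[(ii)] If $P$ has a zero, then $\calW$ is not finitely presented and $K(R)$ is not finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:star}(II) to $\Gamma_P$. Statement (ii) follows as before. If $P$ has no zero, then $\calW=G_1*\dots*G_m$. This is the fundamental group of a finite tree of groups whose edge groups are finite, and whose vertex groups are finite or isomorphic to $W_{10}$. So it is finitely presented. The second integral homology of a Coxeter group of finite rank is finite \cite{How}. By the Mayer--Vietoris sequence $H_2(\calW;\Z)$ is finite, and Lemma~\ref{lem:upper} shows that $K(R)$ is finite.
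\end{proof}

\begin{rem}
Let $A$ be the Gram matrix of the set $\Pi$ in Theorem~\ref{thm:mainpos}. Let $\calW_A$ be the Weyl group generated by the standard basis of the lattice $\Z^\Pi$ with Gram matrix $A$, as in case e) of the introduction. The kernel $J$ of $\Z^\Pi\to L$ lies in the radical, so it is fixed by $\calW_A$. By Remark~\ref{rem:tree}(iii), the group $\calW_A$ maps onto $\calW$. The kernel embeds in $\mathrm{Hom}(\Z^\Pi/J,J)$, so it is free abelian of finite rank. Hence $\calW_A$ is finitely presented if and only if $\calW$ is. Thus no algorithm decides whether a symmetric integer matrix with diagonal entries $2$ has a finitely presented Weyl group.
\end{rem}

\end{document}
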